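\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\Br}{Br}
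\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Plane Hurwitz numbers]{Lyashko-Looijenga morphisms of Severi
varieties and plane Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projection from a point turns a plane curve into a branched cover of
the line. The plane Hurwitz numbers of Ongaro and Shapiro count the
covers of this kind that share a general branch divisor. When the
branch points cannot be prescribed freely, the only known value was
Vakil's number $120$ for smooth quartics. We determine all these
numbers for simply branched covers. They equal $1$ as soon as the cover
has degree at least $5$, and in degree $4$ they count points of order
two or odd theta characteristics on a trigonal curve. In particular, a
general plane curve of degree at least $5$ is determined by its branch
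points. We also settle a conjecture of Burman and Shapiro on the
birationality of the branching morphism: it holds except for quartics
projected from an outside point.
\end{abstract}

\maketitle

\section*{Introduction}

A cover of the complex projective line is determined by its branch
points up to finitely many choices, and Hurwitz numbers count these
choices. We study the same question for covers obtained by projecting a
plane curve from a fixed point $p\in\BP^2$. The objects involved are
the following:
\begin{itemize}
\item the Severi variety $V=V_{g,d,\ell}$ of irreducible plane curves
of geometric genus $g$ and degree $d+\ell$ that have multiplicity
$\ell$ at $p$ and become nodal when $p$ is blown up; it is nonempty for
$0\le g\le g_{\max}:=\binom{d-1}{2}+\ell(d-1)$;
\item the $3$-dimensional group $G$ of projective transformations
preserving each line through~$p$;
\item the Hurwitz space $\CH_{g,d}$ of connected, simply branched covers
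of $\BP^1$ of genus $g$ and degree $d$;
\item the Lyashko-Looijenga morphism $\LL:\CH_{g,d}\to\Sym^N\BP^1$,
where $N=2g+2d-2$, which sends a cover to its branch divisor.
\end{itemize}

Projection from $p$ gives a $G$-invariant rational map from $V$ to
$\CH_{g,d}$. Let $Z=Z_{g,d,\ell}$ be the closure of its image. As
$\ell$ varies, these varieties are the closed strata of the
\emph{planarity stratification} of Ongaro and Shapiro \cite{OS}. The
stratum $Z$ is a proper subvariety exactly when
\[ c:=g+2-d-2\ell \]
is positive. In that case $c$ is its codimension, and $d\ge4$.

\begin{defi}
The \emph{plane Hurwitz number} $\fh_{g,d}^{\ell}$ is the degree of the
map $\LL:Z\to\LL(Z)$.
\end{defi}

For $c\le0$ this is an ordinary Hurwitz number. The problem of computing
it for $c\ge1$ is raised in \cite{OS}; see also \cite{On}. To our
knowledge a single case has been solved. Vakil \cite{Va} showed that the
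twelve branch points of a general plane quartic belong to exactly $120$
$G$-orbits of quartics. Agostini, Markwig, Nollau, Schleis,
Sendra-Arranz and Sturmfels \cite{AMN} turned this into recovery
algorithms, and they record that the corresponding number $\fh_d$ for
smooth curves of degree $d$ is unknown for every $d\ge5$. We give the
complete answer.

\begin{theoA}[see Thms.\ \ref{thm:five} and \ref{thm:four}]
Suppose that $d+2\ell-1\le g\le g_{\max}$. Then:
\begin{enumerate}[(a)]
\item if $d\ge5$, then $\fh^\ell_{g,d}=1$;
\item if $d=4$ and $g<3\ell+3$, then $\fh^\ell_{g,4}=2^{2g+2}-1$;
\item if $d=4$ and $g=3\ell+3$, then $\fh^\ell_{g,4}$ equals
$2^g(2^{g+1}-1)$ for even $\ell$, and $2^g(2^{g+1}-1)-1$ for odd $\ell$.
\end{enumerate}
\end{theoA}

A general curve of $V$ singles out three kinds of lines through $p$: the
$N$ lines tangent to it away from $p$, the lines through its
$\delta=g_{\max}-g$ nodes, and its $\ell$ tangents at $p$. Burman and
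Shapiro collect them in the \emph{branching morphism}
\[ \Br:V/G\longrightarrow
\Sym^N\BP^1\times\Sym^\delta\BP^1\times\Sym^\ell\BP^1 . \]
Source and target have the same dimension when $d=2$ or
$(d,\ell)=(3,0)$. They conjecture that in all other cases $\Br$ is
birational onto its image \cite[Conj.~1]{BS}. Vakil's theorem already
provides one exception. There are exactly three more.

\begin{theoB}[see Thms.\ \ref{thm:BS} and \ref{thm:four}]
Suppose that $d\ge3$ and $(d,\ell)\ne(3,0)$. Then $\Br$ is birational
onto its image, unless $(d,\ell)=(4,0)$. In that case its degree onto
its image is $120$, $63$, $30$, $12$ for $g=3,2,1,0$ respectively.
\end{theoB}

Taking $\ell=\delta=0$ gives $\fh_d=1$ for $d\ge5$: a general plane
curve of degree at least $5$ is determined, up to $G$, by its tangent
lines through $p$.

Two curves in a general fiber give the same conormal space to the image.
Exploiting this is the usual route to generic Torelli theorems, as in
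\cite{Do}. We proceed in four steps:
\begin{enumerate}
\item we express the conormal space by residues of adjoint polynomials
(Sec.\ \ref{subsec:conormal});
\item for $\Br$, we recover the curve from this space by linear algebra
(Sec.\ \ref{sec:BS});
\item for $\LL$, where the conormal space may be just a line, we use its
limit at a flex to compare the monodromies of two covers with the same
branch points (Sec.\ \ref{sec:flex} and \ref{sec:five});
\item in degree $4$, we recover the cubic resolvent and count the curves
that have this resolvent (Sec.\ \ref{sec:four}).
\end{enumerate}
In step (3), collisions of branch points are realized by lifting paths
through a finite map, an idea that goes back to Lyashko and Looijenga
\cite{Lo}. A related rigidity property of monodromy appears in the work
of Burman and Lvovski \cite{BL}, where the curve is fixed and $p$
varies. The count in step (4) follows Vakil's use of the Recillas
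construction \cite{Re}. The link between Hirzebruch surfaces and the
parity of theta characteristics is also found in \cite[Sec.~3.3]{De}.

\begin{remark}
As in \cite{AMN}, degrees are taken onto the image. One can instead
prescribe $\dim V/G$ general branch points and leave the other $c$ free.
This leads to the ``unbendable'' Hurwitz-Severi numbers of \cite{BS},
which also involve the degree of the closure of $\LL(Z)$ in $\BP^N$. We
do not compute that degree.
\end{remark}

\textbf{Outline.} Section \ref{sec:severi} contains the preliminaries on
Severi varieties and the residue formula. Section \ref{sec:BS} proves
the birationality of $\Br$. Sections \ref{sec:flex} and \ref{sec:five}
prove Theorem A(a), and Section \ref{sec:four} treats degree $4$. The
last section tabulates the first values.

\section{Severi varieties and their branch divisors}
\label{sec:severi}

\subsection{Notation and standard facts}

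We work over $\BC$ and assume $d\ge3$. Let $\pi:S\to\BP^1$ be the
blow-up of $\BP^2$ at $p$, with its ruling. Write $H$, $F$ and $E=H-F$
for the classes of a line, a fiber and the exceptional curve. The
relative tangent bundle of any $\BP^1$-bundle over $\BP^1$ is denoted by
$T$. On $S$ we have $T=2H-F$ and $K_S=-2H-F$.

We choose affine coordinates with $\pi(x,y)=x$. Then $G=\Aut(S/\BP^1)$
acts by $y\mapsto\alpha y+\beta x+\gamma$. We view $V$ as the variety of
irreducible nodal curves $\Gamma\in|dH+\ell F|$ of genus $g$. Such a
curve has an equation
\[ \Phi=a_0(x)y^d+a_1(x)y^{d-1}+\dots+a_d(x),\qquad \deg a_j\le \ell+j. \]
Its normalization is written $f:X\to S$, and $x:X\to\BP^1$ is the
associated cover. Set
\[ m=T\cdot\Gamma=d+2\ell,\qquad n=g+m+2d-4=N-c. \]
Note that $N+2\delta=d(d-1)+2\ell(d-1)$. We use three standard facts.

\begin{enumerate}[(S1)]
\item The variety $V$ is smooth and irreducible of dimension $n+3$
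\cite{Ha86,Ra,Ty}.
\item The nodes of an irreducible nodal curve $\Gamma_0\in|dH+\ell F|$
can be smoothed independently: their smoothing parameters are part of a
system of local coordinates on the linear system \cite{Ta}. Suppose that
$\Gamma_0$ is rational and that $\delta$ of its nodes are chosen. The
nearby curves that keep these nodes form a polydisc $\Omega$ of
dimension $n+3$. The other $g$ nodes persist along $g$ coordinate
hyperplanes of $\Omega$, whose complement is open in $V$.
\item Let $P$ be a $\BP^1$-bundle over $\BP^1$, and let $m'>-2d$.
Consider maps $f:X\to P$, birational onto their images, with $X$ smooth
and connected of genus $g'$ and of degree $d$ over $\BP^1$. Let $z(f)$
be the number of zeros of $df$, with multiplicities. Any family of image
curves with $\deg f^*T-z(f)\le m'$ has dimension at most $g'+m'+2d-1$.
\end{enumerate}
For (S3), the dimension is at most $h^0$ of the normal sheaf of a
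general $f$ modulo torsion \cite{AC}, \cite[Sec.~2]{CH}. This line
bundle has degree at most $2g'-2+2d+m'$, whence the bound. The group
$\Aut(P/\BP^1)$ acts on the image curves with finite stabilizers. Its
dimension is $3$ for the Hirzebruch surface $\BF_0$, and $e+2$ for
$\BF_e$ with $e\ge1$.

\subsection{Rational curves}

We call $\Gamma\in V$ \emph{ordinary} if $x$ is simply branched,
$\Gamma$ is transverse to $E$, and the $N+\delta+\ell$ points of $\BP^1$
recorded by $\Br(\Gamma)$ are distinct. Let $W$ be the variety of
ordinary \emph{rational} curves in $|dH+\ell F|$ together with an
ordering of their $g_{\max}$ nodes.

\begin{lemma}\label{lem:rational}
\begin{enumerate}[(a)]
\item The variety $W$ is nonempty and irreducible, and $W\to\CH_{0,d}$
is dominant with irreducible general fibers.
\item If $d\ge5$, there is an irreducible nodal rational curve
$\Gamma_0\in|dH+\ell F|$ that meets the fiber $x=0$ only at a node $r$,
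whose branches have contact $d-1$ and $1$ with the fiber. Away from
$x=0$, its branch points are simple, and its nodes lie on distinct
unbranched fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a rational function $x$ of degree $d$, and a divisor $D_E$ of $\ell$
points in distinct unbranched fibers. The lifts $f:\BP^1\to S$ of $x$
with $f^*E=D_E$ correspond to a dense open set of sections $y$ of a line
bundle of degree $d+\ell$. Every subscheme of length at most $d+\ell+1$
imposes independent conditions on $y$.

For distinct points $P,Q\notin D_E$ of one fiber, the coincidence
$f(P)=f(Q)$ is a linear condition on $y$. So is the vanishing of $df$ at
a ramification point. A general $y$ therefore gives an immersion with no
coincidence in a fiber that is branched or meets $D_E$. Two coincidences
in one fiber, or a tangency between two branches, impose two independent
conditions supported in length at most $4$. These conditions depend on
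one parameter, so a general $y$ avoids them. Hence the image is ordinary
if $x$ is simply branched.

For such an $x$ the monodromy group is $\FS_d$, so the curve of
unordered pairs $\{P,Q\}$ in a common fiber is irreducible. The
coincidence conditions map it injectively to the dual projective space,
and the nodes of a general $f$ form a general hyperplane section. By the
uniform position theorem \cite[Ch.~III, \S1]{ACGH}, the monodromy on the
nodes is the full symmetric group. Letting $D_E$ and $x$ vary proves
(a).

For (b), take $x$ with $x^{-1}(0)=(d-1)P+Q$ and simple branching
elsewhere, and restrict $y$ to the hyperplane $f(P)=f(Q)$. The
conditions to be avoided now involve subschemes of length at most
$6\le d+\ell+1$, so the same argument applies.
\end{proof}

By (S2), a general curve of $V$ is ordinary in every genus.

\subsection{Conormal spaces}
\label{subsec:conormal}

Consider the spaces of polynomials
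\begin{align*}
\CA^+&=\langle x^iy^j \mid j\le d-3,\ i+j\le d+\ell-4\rangle,\\
\CA&=\langle x^iy^j \mid j\le d-4,\ i+j\le d+\ell-4\rangle
=H^0\big(S,(d-4)H+\ell F\big).
\end{align*}
Counting monomials gives $\dim\CA=\delta+c$ and
$\dim\CA^+=\delta+c+\ell$.

Let $\Gamma$ be ordinary, with $x=\infty$ not among the points of
$\Br(\Gamma)$. Let $r_i\in\Gamma$ be the ramification points, over
$b_i$. Let $n_j$ be the nodes, over $\xi_j$, and let $e_k$ be the zeros
of $a_0$. The $b_i,\xi_j,e_k$ are local coordinates on the target of
$\Br$. Note that $\Phi_{yy}$ vanishes at no $r_i$ or $n_j$, and that
$a_1(e_k)\neq0$.

\begin{lemma}\label{lem:vanish}
No nonzero element of $\CA^++x\CA^+$ vanishes at all the $r_i$ and $n_j$.
\end{lemma}

\begin{proof}
Such an element is a section of $(d-3)H+\ell F$ that is not identically
zero on $\Gamma$. It has $d(d-3)+\ell(2d-3)$ zeros on $X$, which is less
than $N+2\delta$.
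\end{proof}

The next identity is a form of the Euler-Jacobi residue formula. For
$P\in\CA^+$, write $P_*(x)$ for the coefficient of $y^{d-3}$.

\begin{propo}\label{prop:conormal}
The differential of $\Br$ at $\Gamma$ has rank $n$. The annihilator of
its image consists of the covectors
\begin{equation}\label{eq:conormal}
\sum_i\frac{P(r_i)}{\Phi_{yy}(r_i)}\,db_i
+2\sum_j\frac{P(n_j)}{\Phi_{yy}(n_j)}\,d\xi_j
+\sum_k\frac{P_*(e_k)}{a_1(e_k)}\,de_k,\qquad P\in\CA^+ .
\end{equation}
\end{propo}

\begin{proof}
A tangent vector $\dot\Phi$ to $V$ moves $y$, at fixed $x$, with
velocity $\dot y=-\dot\Phi/\Phi_y$. Consider the meromorphic form
$-\dot y\,P\,dx/\Phi_y$ on $X$. Over $x=\infty$ it is $O(x^{-2})dx$,
hence regular. Its residues are as follows.
\begin{itemize}
\item At $r_i$ we have $\dot b_i=-\dot\Phi/\Phi_x$ and
$dx/\Phi_y=-dy/\Phi_x$. The residue is $\dot b_iP/\Phi_{yy}$.
\item At $n_j$ write $\Phi=u\,(y-y_1(x))(y-y_2(x))$ with $u$ a unit.
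Then $\dot\xi_j=-(\dot y_1-\dot y_2)/(y_1'-y_2')$, and the residues on
the two branches add up to $\dot\xi_jP/u=2\dot\xi_jP/\Phi_{yy}$.
\item At the point of $E$ over $e_k$ we have $y\sim-a_1/a_0$ and
$\Phi_y\sim-a_1y^{d-2}$. The residue is $\dot e_kP_*/a_1$.
\end{itemize}
There are no other poles, so \eqref{eq:conormal} annihilates the image.

Suppose now that $\dot\Phi$ is in the kernel. The section
$\dot y\,\partial_y$ of $f^*T$ is holomorphic because $\dot b_i=0$. It
descends to $\Gamma$ because $\dot\xi_j=0$, and it vanishes on $E$
because $\dot e_k=0$. It thus lies in $H^0(\Gamma,T-E)=H^0(\Gamma,H)$.
This space has dimension $3$, since $\Gamma-H$ is big and nef and so
$H^1(S,H-\Gamma)=0$. Hence the kernel is the tangent space to the
$G$-orbit, and the rank is $n$. The annihilator has dimension
$N+\delta+\ell-n=\dim\CA^+$, and Lemma \ref{lem:vanish} shows that the
covectors \eqref{eq:conormal} fill it.
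\end{proof}

\begin{lemma}\label{lem:indep}
Suppose $c\ge1$. Let $\Gamma_0\in|dH+\ell F|$ be an irreducible nodal
rational curve, and let $r\in S$. There are $\delta$ nodes of
$\Gamma_0$, different from $r$, which together with $r$ impose
independent conditions on $\CA$.
\end{lemma}

\begin{proof}
If $P\in\CA$ vanishes at all the nodes, then $P\,dx/\Phi_y$ is a
holomorphic form on $\BP^1$, so $P=0$. Thus the evaluations at the nodes
span $\CA^*$, which has dimension at least $\delta+1$. The evaluation at
$r$ is nonzero because $\CA$ has no base point, so it can be completed
to a basis by evaluations at nodes.
\end{proof}

For $c\ge1$, it follows from (S1) and (S2) that the nodes of a general
$\Gamma\in V$ impose independent conditions on $\CA$. Let $B=\LL(Z)$.

We need a description of the conormal space of $B$ that survives
degeneration. Let $f$ be a map from a curve $X$ to any $\BP^1$-bundle,
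and let $\eta$ be a section of $\omega_X\otimes f^*T^{-1}$. Near a
simple ramification point $r_i$, choose a fiber coordinate $y$, write
$\eta=\alpha\otimes dy$, and set
\[ w_i(\eta)=\Res_{r_i}\Big(\alpha\,\frac{dy}{dx}\Big). \]
A change of fiber coordinate alters this form by a holomorphic one, so
$w_i(\eta)$ is well defined. It vanishes if and only if $\eta$ or $df$
vanishes at $r_i$.

For $\Gamma\in V$ we have $\CA=H^0(K_S+\Gamma-T)$ and
$H^1(K_S-T)=H^1(T)^*=0$. By adjunction,
$P\mapsto(P\,dx/\Phi_y)\otimes dy$ therefore identifies the elements of
$\CA$ that vanish at the nodes with $H^0(\omega_X\otimes f^*T^{-1})$.
Under this identification $w_i=P(r_i)/\Phi_{yy}(r_i)$.

\begin{coro}\label{cor:conormal}
Suppose $c\ge1$. Then $\dim B=n$. For a general $\Gamma\in V$, the
conormal space of $B$ at the branch divisor of $\Gamma$ consists of the
covectors $\sum_iw_i(\eta)\,db_i$, with
$\eta\in H^0(\omega_X\otimes f^*T^{-1})$.
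\end{coro}

\begin{proof}
By generic smoothness, this space consists of the covectors
\eqref{eq:conormal} that involve only the $db_i$. They come from the
$P\in\CA$ vanishing at the nodes, and form a space of dimension~$c$.
\end{proof}

A proper $G$-invariant closed subset of $V$ has an image of dimension
less than $n$ under $\Br$. So a general fiber of $\Br$ consists of
general curves. For $c\ge1$, the same holds for a general fiber of the
branch divisor map.

\section{Birationality of the branching morphism}
\label{sec:BS}

Assume $d+\ell\ge4$, and let $\Gamma,\Gamma'$ lie in a general fiber of
$\Br$. Let $z_\alpha$ run through the $N+\delta$ points $r_i,n_j$ of
$\Gamma$. Let $z'_\alpha$ be the corresponding point of $\Gamma'$, which
has the same $x$-coordinate.

\begin{lemma}\label{lem:gale}
The ratio $\Phi'_{yy}(z'_\alpha)/\Phi_{yy}(z_\alpha)$ does not depend on
$\alpha$. If $y\in\CA^+$, some element of $G$ sends $z'_\alpha$ to
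$z_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
The two curves give the same conormal space. By Proposition
\ref{prop:conormal}, there is a linear automorphism $\Theta$ of $\CA^+$
such that
\[ \frac{(\Theta P)(z'_\alpha)}{\Phi'_{yy}(z'_\alpha)}
=\frac{P(z_\alpha)}{\Phi_{yy}(z_\alpha)}\qquad\text{for all $P$ and $\alpha$.} \]
If $P$ and $xP$ both lie in $\CA^+$, then $\Theta(xP)-x\,\Theta P$
vanishes at all the $z'_\alpha$. It is zero by Lemma \ref{lem:vanish}.

Put $k=d+\ell-4$. Then $x^k\Theta(1)=\Theta(x^k)$ has total degree at
most $k$. So $\Theta(1)$ is a nonzero constant $\lambda$, which proves
the first claim. If $y\in\CA^+$, then $x^{k-1}\Theta(y)$ has total
degree at most $k$, so $\Theta(y)$ is affine in $x,y$. It involves $y$,
because $\Theta$ is injective and preserves $\langle1,x\rangle$. The
transformation $y\mapsto\Theta(y)/\lambda$ is the required element of
$G$.
\end{proof}

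\begin{theo}\label{thm:BS}
If $d\ge3$ and $(d,\ell)\ne(3,0),(4,0)$, then a general fiber of $\Br$
is a single $G$-orbit.
\end{theo}

\begin{proof}
Suppose first that $d\ge4$. Then $y\in\CA^+$, and we may assume
$z'_\alpha=z_\alpha$. The two curves are tangent at each $r_i$, and both
are singular at each $n_j$. If they were distinct, we would have
\[ d^2+2d\ell=\Gamma\cdot\Gamma'\ge 2N+4\delta=2d(d-1)+4\ell(d-1), \]
which is false.

Now let $d=3$ and $\ell\ge1$. By rescaling $y$ and $\Phi'$, we arrange
that $a_0'=a_0$ and that the ratio in Lemma \ref{lem:gale} is $1$. The
polynomials
\[ I=a_1^2-3a_0a_2,\qquad J=2a_1^3-9a_0a_1a_2+27a_0^2a_3 \]
are invariant under translations of $y$. They satisfy
$4I^3-J^2=27a_0^2\Delta$, where $\Delta$ is the discriminant of $\Phi$
with respect to $y$. At $x(z_\alpha)$ they take the values $\kappa^2$
and $2\kappa^3$, where $\kappa=\Phi_{yy}(z_\alpha)/2\ne0$.

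There are $N+\delta\ge2\ell+5$ such points, and $\deg I\le2\ell+2$, so
$I'=I$. Since $\Delta'$ is proportional to $\Delta$, it follows that
$\Delta$ divides $(J-J')(J+J')$. The second factor does not vanish at
the zeros of $\Delta$, and $\deg(J-J')\le3\ell+3<4\ell+6=\deg\Delta$.
Hence $J'=J$.

At the zeros of $a_0$ we have $a_1=J/2I=a_1'$. So $a_1'-a_1$ is $a_0$
times a polynomial of degree at most $1$, and a translation in $G$ gives
$a_1'=a_1$. The equalities $I'=I$ and $J'=J$ then give $a_2'=a_2$ and
$a_3'=a_3$.
\end{proof}

\section{The Lyashko-Looijenga morphism near a flex}
\label{sec:flex}

In this section and the next we assume $c\ge1$. A \emph{partner} of
$\Gamma\in V$ is a cover $X'\in Z$ with the same branch divisor as $X$.
Fix a dense Zariski open set $B^\circ\subset B$ over which $Z\to B$ is
an unramified covering, and over which every cover in $Z$ comes from a
curve satisfying Corollary \ref{cor:conormal}. Let $U\subset V$ be a
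dense Zariski open set of curves that satisfy this corollary and have
their branch divisor in $B^\circ$. The partners form a finite covering
space of $U$.

Suppose that a disc contains exactly two branch points of a cover, with
equal transpositions. The cover is then trivial over the boundary
circle, and we may replace it over the disc by the trivial cover. We
call this \emph{deleting} the pair.

\begin{propo}\label{prop:flex}
Let $\Gamma_0\in V$ be simply branched except over one point $b_*$,
above which there is a single ramification point $r$, of index $3$.
Assume that $r$ and the nodes impose independent conditions on $\CA$.
Let $\Gamma\in U$ be close to $\Gamma_0$, and let $X'$ be a partner of
$\Gamma$. Let $t_1,t_2$ be the monodromies of $X'$ around the two branch
points $b_1,b_2$ in a small disc about $b_*$. Then one of the following
holds:
\begin{enumerate}[(i)]
\item $t_1$ and $t_2$ do not commute;
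\item $t_1=t_2$, and deleting this pair disconnects $X'$.
\end{enumerate}
\end{propo}

\begin{proof}
\emph{Step 1: choice of a degeneration.}
Consider the connected covers of degree $d$ that admit a map $f$ to a
$\BP^1$-bundle, over $\BP^1$ and birational onto its image, with
\[ \deg f^*T-z(f)\le m-2 . \]
Let $\CE\subset\Sym^N\BP^1$ consist of the branch divisors of such
covers of genus $g$, and of the branch divisors of such covers of genus
$g-1$ increased by any double point. By (S3) and the action of the
automorphism groups, $\CE$ lies in a countable union of varieties of
dimension at most $n-2$.

Near $\Gamma_0$ the nodes are independent, so
$h^0(\omega_X\otimes f^*T^{-1})=c$, and Riemann-Roch gives
$h^0(f^*T)=3$. Only finitely many covers have a given branch divisor,
and the lifts of a fixed cover to $S$ have tangent space $H^0(f^*T)$.
Thus the fibers of $V\to\Sym^N\BP^1$ near $\Gamma_0$ have dimension $3$.
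The hypersurface $b_1=b_2$ therefore has an image of dimension $n-1$.
Its points near $\Gamma_0$ satisfy the same hypotheses as $\Gamma_0$.

The intersection of $U$ with a small ball about $\Gamma_0$ is connected,
and the conclusion is locally constant on the covering space of
partners. So we may move $\Gamma_0$ in the hypersurface, and assume that
its branch divisor is not in $\CE$. It then suffices to treat the
partners along one germ of algebraic curve $s\mapsto\Gamma_s$, with
$\Gamma_s\in U$ for $s\neq0$. We make finite base changes in $s$ freely.
In particular, the $b_i$ are functions of $s$, and for $s\ne0$ the
partner $X'_s$ comes with an algebraic family of maps $X'_s\to S$
satisfying Corollary \ref{cor:conormal}.

\smallskip
\emph{Step 2: the conormal vector of $\Gamma_s$.}
By the independence hypothesis, there is a family of sections $\eta_s$,
regular at $s=0$, with $\eta_0(r)\ne0$. Near $r$, a fiber coordinate $y$
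is a coordinate on the curve. Writing $\eta_s=a(y)\,dy\otimes dy$, we
get $w_1=a(y_1)/x''(y_1)$, where $y_1$ is the ramification point over
$b_1$. Since $x''(y_1)\to0$, we have $w_1\to\infty$. The $w_i$ with
$i\ge3$ stay bounded. Hence
\begin{equation}\label{eq:limit}
w_i(\eta_s)/w_1(\eta_s)\longrightarrow0\qquad\text{for all } i\ge3 .
\end{equation}

\smallskip
\emph{Step 3: the limit of the partner.}
Assume that (i) and (ii) both fail. The covers $X'_s$ extend to a flat
family $\CX$ of finite covers of $\BP^1$. If $t_1,t_2$ are disjoint, the
special fiber $X'_0$ is smooth. If $t_1=t_2$, it has a single node and
is irreducible. In both cases the monodromy group of its normalization
$\tilde X$ is transitive and generated by the transpositions at
$b_3,\dots,b_N$. This group is $\FS_d$, so $\tilde X\to\BP^1$ has no
intermediate cover.

By properness of the compactified Jacobian \cite{AK}, the pull-backs of
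$H$ to $X'_s$ extend to a flat family $\CL$ of torsion-free sheaves of
rank one and degree $d+\ell$. For $s\ne0$, the bundle $x_*\CL_s$
contains $\pi_*\CO(H)=\CO\oplus\CO(1)$. Let $\CV\subset x_*\CL$ be the
saturation of this family of subbundles. It is reflexive on a smooth
surface, hence locally free, and the quotient has no $s$-torsion. So
$\CV_0$ has rank $2$ and degree $1$, and $\CV_0\to x_*\CL_0$ is
injective.

The map $x^*\CV_0\to\CL_0$ defines a morphism
$\tilde f:\tilde X\to\BP(\CV_0)$. By injectivity its image is not a
section, so $\tilde f$ is birational onto its image. The line bundle
$\tilde f^*\CO(1)$ is the subsheaf generated by $\CV_0$ in the pull-back
of $\CL_0$ modulo torsion. Its degree is $d+\ell-k$ with $k\ge0$, and
$k=0$ only if $\CL_0$ is invertible and generated by $\CV_0$. Since
$T=\CO(2)\otimes(\det\CV_0)^{-1}$, we have $\deg\tilde f^*T=m-2k$.

The branch divisor is not in $\CE$, so $k=0$ and $z(\tilde f)\le1$. Thus
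$x^*\CV\to\CL$ is a surjection onto a line bundle. The maps $X'_s\to S$
therefore extend to a morphism $f':\CX\to\BP(\CV)$.

\smallskip
\emph{Step 4: the conormal vector of the partner.}
By Corollary \ref{cor:conormal}, for $s\ne0$ there are sections
$\eta'_s$ on $X'_s$, algebraic in $s$, with $w(\eta'_s)=w(\eta_s)$.
Multiply them by a power of $s$, so that they extend to a section
$\eta'$ of the relative dualizing sheaf twisted by $f'^*T^{-1}$, with
$\eta'_0\neq0$. This does not change the ratios in \eqref{eq:limit}.

We claim that all the $w_i(\eta'_s)$ are bounded. This is clear when the
ramification point tends to a smooth point of $X'_0$, where the
ramification is still simple. Near a node, choose coordinates with
$uv=\tau(s)$ and $x=\beta(s)+u+v$. The ramification points are given by
$u=v$. We have $\eta'=a\,(du/u)\otimes dy$, with $a$ and $y$ holomorphic
in $(u,v,s)$, and
\[ w_i=\Res_{u=v}\Big(a\,\frac{uy_u-vy_v}{u-v}\,\frac{du}{u}\Big)
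=\frac a2\,(y_u-y_v). \]
This is bounded too.

Finally, $\eta'_0$ has at most $2g-2-m$ zeros on the integral curve
$X'_0$, and $d\tilde f$ has at most one. As $N-2>2g-1-m$, there is an
index $i\ge3$ with $w_i(\eta'_0)\ne0$. This contradicts
\eqref{eq:limit}.
\end{proof}

\section{Covers of degree at least five}
\label{sec:five}

Assume now that $d\ge5$. A simply branched cover of a disc is described
by a tuple of transpositions. Changing the geometric basis of loops acts
on this tuple by the \emph{Hurwitz moves} $(a,b)\mapsto(aba^{-1},a)$ on
adjacent entries, and their inverses. Two adjacent entries correspond to
an arc joining two branch points. Any subsequence can be moved unchanged
to the front of the tuple.

\subsection{A rigidity lemma for transpositions}

A \emph{star} is a list of distinct transpositions with a common letter.
Four or more distinct transpositions that meet pairwise form a star.
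This fails for three, which is the source of the exceptions in degree
$4$.

\begin{lemma}\label{lem:comb}
Let $s=\big((1\,d),(2\,d),\dots,(d-2\ d),(d-1\ d),(d-1\ d)\big)$, and let
$t$ be a $d$-tuple of transpositions in $\FS_d$. Suppose that the
following holds after any sequence of Hurwitz moves applied to both
tuples.
\begin{quote}
If $s_i$ and $s_{i+1}$ do not commute, then $t_i$ and $t_{i+1}$ have a
letter in common. If moreover $t_i=t_{i+1}=(uv)$, then $u$ and $v$ lie
in different orbits of the group generated by the other entries of $t$.
\end{quote}
Then $t$ is conjugate to $s$.
\end{lemma}

\begin{proof}
The first condition extends to non-adjacent entries. We call the second
one \emph{separation}.

Consider four entries, moved to the front, such that $s_1,\dots,s_4$ is
a star. Then $t_1,\dots,t_4$ meet pairwise, so they form a star if they
are distinct. Suppose they are not distinct. By moves on these four
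entries we obtain $t_1=t_2=\tau=(uv)$, with $s_1,s_2$ generating the
symmetric group of a set $L$ of three letters. The transpositions
$s_1,\dots,s_4$ are the edges of a tree on five letters. After a move on
the last two if necessary, we have $s_3=(ab)$ and $s_4=(a'b')$, with
$a,a'\in L$ and with $b\ne b'$ outside $L$. If $a\ne a'$, then $s_3$ and
$s_4$ commute. Exchanging them by a move if necessary, we may then
assume that the $3$-cycle $s_1s_2$ sends $a$ to $a'$.

Each of $s_3,s_4$ fails to commute with $s_1$ or $s_2$. So $t_3$ and
$t_4$ meet $\tau$, and they differ from $\tau$ by separation. We can
replace $s_3$ by $(a'b)$, which does not commute with $s_4$, in two
ways.
\begin{itemize}
\item If $a=a'$, do nothing. Otherwise move the third entry to the
front, conjugating it by the first two. In both cases the corresponding
entry of $t$ is still $t_3$.
\item By moves on the first two entries, make $s_2$ the transposition of
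$L$ that sends $a$ to $a'$. Then move the third entry past it,
conjugating. The corresponding entry of $t$ is $\tau t_3\tau$.
\end{itemize}
So $t_4$ meets both $t_3$ and $\tau t_3\tau$. Say $t_3=(uz)$. Then $t_4$
is $(uz)$ or $(vz)$, and separation excludes $(vz)$. We have reached the
tuple $((uv),(uv),(uz),(uz))$. In particular, the original four entries
of $t$ involve only the letters $u,v,z$, and their product is $1$.
Moreover, each of $(uv)$ and $(uz)$ occurs, after moves on these four
entries, as the common value of a pair to which separation applies.

Now take three of the first $d-2$ entries together with the last two,
and move them to positions $1,\dots,5$. Suppose that $t_1,\dots,t_4$ is
not a star. Then $t_1,t_2,t_3$ involve only three letters, so
$t_1,t_2,t_3,t_5$ is not a star either. Both products are $1$, so
$t_5=t_4$, and $t_5$ is one of $(uv),(vz),(uz)$. Moves on the first four
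entries leave $t_5$ unchanged. The first two values of $t_5$ violate
separation for $(uv)$, and the third violates it for $(uz)$.

Hence $t_1,\dots,t_4$ is a star. So is $t_1,t_2,t_3,t_5$, since it
involves at least four letters. In the original numbering, it follows
that $t_1,\dots,t_{d-2},t_{d-1}$ and $t_1,\dots,t_{d-2},t_d$ are both
stars. They have the same center and use all $d$ letters, so
$t_d=t_{d-1}$.
\end{proof}

\subsection{Partners agree over a disc}

Take $\Gamma_0$ and $r$ as in Lemma \ref{lem:rational}(b). Choose
$\delta$ nodes as in Lemma \ref{lem:indep}, and let $\Omega$ be a small
polydisc of curves keeping these nodes, as in (S2). The node $r$ is
among the $g$ others.

\begin{propo}\label{prop:disc}
There is a small disc $D$ about $x=0$ such that, for
$\Gamma\in\Omega\cap U$ close to $\Gamma_0$, every partner of $\Gamma$
is isomorphic to $X$ over $D$.
\end{propo}

\begin{proof}
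Let $\lambda:\Omega\to\Sym^d\BC$ record the zeros near $0$ of the
discriminant of $\Phi$. These are the branch points near $0$, with the
node $r$ counted twice when it persists. We have
$\lambda(\Gamma_0)=d\cdot[0]$.

Near an ordinary rational curve of $\Omega$, these $d$ points consist of
a pair coming from $r$, and of $d-2$ points giving a minimal
factorization of a $(d-1)$-cycle. The pair joins the remaining sheet to
a sheet of this cycle. Hurwitz moves act transitively on the minimal
factorizations of a cycle. So the monodromy of $X$ near $0$ is, in a
suitable basis, the tuple $s$ of Lemma \ref{lem:comb}. By connectedness
this holds on all of $\Omega\cap U$. We must check the hypothesis of
that lemma for the tuple $t$ of a partner.

First, the fiber $\lambda^{-1}(d\cdot[0])$ has codimension $d$. Indeed,
a curve in this fiber is unbranched over a punctured disc, with
monodromy of type $(d-1,1)$. So it has two branches near $r$, which
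means that this node persists and lies over $0$. Imposing the $g-1$
equations that keep the remaining nodes, we obtain rational curves with
$x^{-1}(0)=(d-1)P+Q$ and $f(P)=f(Q)$. These have codimension $d-1$ among
rational curves, hence codimension $g+d-1$ in $\Omega$. The claim
follows.

We can therefore complete $\lambda$ by $n+3-d$ functions $\mu$ to a
finite map germ. For a small disc $D$ and a small ball $D'$, we get a
finite branched covering
\[ (\lambda,\mu):\Omega'\longrightarrow\Sym^dD\times D' \]
from an arbitrarily small neighborhood $\Omega'$ of $\Gamma_0$. The part
of any curve of $\Omega'$ that lies over $D$ is close to $r$. So each of
its points, together with the $\delta$ kept nodes, imposes independent
conditions on $\CA$.

Let $\Gamma\in\Omega'\cap U$, and take a geometric basis for $D$ in
which $s_i$ and $s_{i+1}$ do not commute. Shrink the corresponding arc,
keeping $\mu$ and the other points of $\lambda$ fixed. Lift this path to
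$\Omega'$, starting from $\Gamma$. At the endpoint $\Gamma_1$, the
divisor $\lambda$ has one double point, with a $3$-cycle as monodromy.
So $\Gamma_1$ is smooth over $D$ and has a ramification point of index
$3$.

The hypersurface where $\lambda$ is nonreduced shares no local component
at $\Gamma_1$ with the $g$ coordinate hyperplanes of (S2). Indeed,
$\Gamma_1$ is not on the hyperplane of $r$. Each of the other
hyperplanes is connected and contains a curve with reduced $\lambda$,
obtained from an ordinary rational curve by smoothing only $r$. Hence
there are curves arbitrarily close to $\Gamma_1$ that satisfy the
hypotheses of Proposition \ref{prop:flex}.

The complement of $U$ in $\Omega$ lies in a proper analytic subset. So
we can perturb the path to run inside $U$ and to end as close as we like
to one of these curves. Transporting the partner and the basis along the
path does not change the monodromy tuples. Proposition \ref{prop:flex}
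now gives the required condition on $t_i,t_{i+1}$, and Lemma
\ref{lem:comb} applies.
\end{proof}

\subsection{From the disc to the sphere}

\begin{theo}\label{thm:five}
If $d\ge5$ and $c\ge1$, then $\LL:Z\to B$ is birational.
\end{theo}

\begin{proof}
For $\omega\in W$, let $X_\omega$ be the associated rational cover.
Consider the nearby curves $\Gamma\in U$ obtained by smoothing the first
$g$ nodes and keeping the last $\delta$. Their branch points are $2d-2$
points close to those of $X_\omega$, and $g$ close pairs. These curves
form a connected set, so the topological types of their partners depend
only on $\omega$. The types are transported along paths in $W$.

We call $\omega$ \emph{adapted to $j$} if it is close to the curve
$\Gamma_0$ of Proposition \ref{prop:disc}, with the same kept nodes, and
with $r$ as its $j$-th node. Such points exist for each $j\le g$.

\smallskip
\emph{The pairs.} Consider the property that every partner has equal
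transpositions at the $j$-th pair. It is locally constant on $W$, and it
holds at points adapted to $j$ by Proposition \ref{prop:disc}. Since $W$
is connected, it holds everywhere.

Deleting the $g$ pairs from a partner $X'$ therefore gives a cover
$X'_\omega$ of degree $d$, possibly disconnected, with the same simple
branch points as $X_\omega$. The partner is determined by $X'_\omega$
together with the pair of sheets joined at each of the $g$ nodes.

\smallskip
\emph{The rational part.} Call an arc between two branch points
\emph{noncommuting} for a cover if its two transpositions do not
commute. At an adapted point, some arc in $D$ is noncommuting for
$X_\omega$, and hence for every $X'_\omega$.

Any two noncommuting arcs for $X_\omega$ are related by a loop in
$\CH_{0,d}$. Indeed, shrinking either arc leads to a rational function
with one double critical point and simple branching elsewhere, and these
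functions form a connected family. By Lemma \ref{lem:rational}(a), the
map $\pi_1(W)\to\pi_1(\CH_{0,d})$ is surjective. Loops in $W$ permute
the covers $X'_\omega$. So every noncommuting arc for $X_\omega$ is
noncommuting for every $X'_\omega$.

Since $\CH_{0,d}$ is connected, we can choose a basis in which
$X_\omega$ has monodromy
\[ \big((1\,d),(1\,d),(2\,d),(2\,d),\dots,(d-1\ d),(d-1\ d)\big). \]
Let $(t_1,t_1',\dots,t_{d-1},t'_{d-1})$ be the monodromy of $X'_\omega$.
Entries with different indices do not commute, so any choice of one
entry for each index is a star. These stars use all $d$ letters, which
forces $t_i=t_i'$. Thus $X'_\omega\simeq X_\omega$, by a unique
isomorphism.

\smallskip
\emph{The sheets at the nodes.} Consider the property that, for every
partner, this isomorphism matches the sheets joined at the $j$-th node.
It is again locally constant on $W$. At a point adapted to $j$,
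Proposition \ref{prop:disc} gives an isomorphism of $X_\omega$ and
$X'_\omega$ over $D$ that matches these sheets. The monodromy group of
$X_\omega$ over $D$ is $\FS_{d-1}$, whose centralizer in $\FS_d$ is
trivial. So this local isomorphism is the restriction of the global one.

The property therefore holds on all of $W$, for each $j$. Hence every
partner of $\Gamma$ is isomorphic to $X$, and the covering $Z\to B$ has
degree $1$.
\end{proof}

\section{Covers of degree four and theta characteristics}
\label{sec:four}

Let $d=4$, so that $\delta=3\ell+3-g$ and $N=6\ell+12-2\delta$. We treat
two situations together:
\begin{enumerate}[(I)]
\item $c\ge1$, that is $\delta\le\ell$, and we fix a general branch
divisor in $B$;
\item $\ell=0$, and we fix a general point of the image of $\Br$.
\end{enumerate}

\subsection{Recovering the cubic resolvent}

The invariants of the binary quartic $\Phi$ are
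\begin{align*}
I&=12a_0a_4-3a_1a_3+a_2^2,\\
J&=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3 .
\end{align*}
Their degrees are at most $2\ell+4$ and $3\ell+6$, and the discriminant
of $\Phi$ is $(4I^3-J^2)/27$. Where $\Phi$ has a double root $z$, they
take the values $\kappa^2$ and $-2\kappa^3$, with
$\kappa=\Phi_{yy}(z)/2$.

\begin{lemma}\label{lem:resolvent}
In either situation, two curves $\Gamma,\Gamma'$ of the fiber satisfy
$(I',J')=(I,J)$ after a unique rescaling of $\Phi'$.
\end{lemma}

\begin{proof}
In situation (II), Lemma \ref{lem:gale} lets us rescale $\Phi'$ so that
the invariants agree at $12-\delta\ge9$ points. Their degrees are at
most $6$, so they are equal.

In situation (I), let $\nu=\prod_j(x-\xi_j)$. By Corollary
\ref{cor:conormal}, the conormal space of $B$ consists of the vectors
\[ \big(h(b_i)\,\nu(b_i)/\Phi_{yy}(r_i)\big)_i,\qquad
h\in\BC[x],\quad\deg h\le c-1 . \]
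Comparing with $\Gamma'$ gives an automorphism of this space of
polynomials. It commutes with multiplication by $x$ whenever that is
defined, because $c<N$. As in Lemma \ref{lem:gale}, it sends $1$ to a
constant. After rescaling,
\[ \nu(b_i)\,\Phi'_{yy}(r'_i)=\nu'(b_i)\,\Phi_{yy}(r_i)
\qquad\text{for all } i . \]
So $\nu^2I'-\nu'^2I$ has $N$ zeros. Its degree is at most
$2\delta+2\ell+4<N$, so it vanishes. Since $I$ is nonzero at the
$\xi_j$, we get $\nu'=\nu$ and $I'=I$. Then $J'=J$ at the $N>3\ell+6$
branch points, and hence everywhere.

The rescaling is unique because $I$ and $J$ are nonzero and have weights
$2$ and $3$.
\end{proof}

\subsection{Counting the curves with a given resolvent}

Put $k=\ell+2$. Let $\rho:\bar C\to\BP^1$ be the curve with equation
$R(Y):=Y^3-3IY+J=0$ in the total space of $\CO(k)$. Its discriminant has
$N$ simple zeros and $\delta$ double zeros, and $I$ vanishes at none of
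them. So $\bar C$ has $\delta$ nodes and no other singularity. Its
normalization $C$ is the cubic resolvent of $X$, a connected simply
branched cover of genus $g+1$.

We have $\omega_{\bar C}=\rho^*\CO(2k-2)$. The invertible theta
characteristics of $\bar C$ are thus the line bundles
$\theta=\eps\otimes\rho^*\CO(k-1)$, with $\eps\in\Pic(\bar C)[2]$. Write
$\tilde\eps$ for the pull-back of $\eps$ to $C$.

Recillas \cite{Re} (see also \cite[Sec.~4]{Va}) associates to
$\tilde\eps$ a cover of degree $4$. Its general fiber is the set of
sections, over the corresponding fiber of $C$, of the double cover
defined by $\tilde\eps$, taken modulo the global sign. It is
disconnected for $\tilde\eps=0$. The construction is a bijection between
the nonzero elements of $\Pic(C)[2]$ and the connected simply branched
covers of degree $4$ with resolvent $C$.

\begin{lemma}\label{lem:theta}
The invertible theta characteristics $\theta$ of $\bar C$ correspond
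bijectively to the isomorphism classes of pairs $(P,\phi)$, where $P$ is
a $\BP^1$-bundle and $\phi\in H^0(P,2T+kF)$ is a family of binary
quartics with invariants $(I,J)$ and with at least three distinct roots
in each fiber. Moreover, $P\simeq\BF_e$ with $e=h^0(\theta)$. The curve
$\Gamma_\theta=\{\phi=0\}$ is nodal, and its normalization is the
Recillas cover of $\tilde\eps$.
\end{lemma}

\begin{proof}
A $\BP^1$-bundle $P$ over $\BP^1$ amounts to a rank $3$ bundle $M$ with
a nondegenerate quadratic form $q$. Here $M=\pi_*T$, and $P$ is the
bundle of conics $q=0$. The section $\phi$ amounts to a traceless
self-adjoint map $Y:M\to M(k)$, by restricting the form $q(Yv,v)$ to the
conic. With the classical normalization, the characteristic polynomial
of $Y$ is $R$.

Since $R$ has no triple root, neither has $\phi$. The map $Y$ fails to
be cyclic in a fiber exactly when the pencil of conics contains a double
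line, that is, when $\phi$ is a square in that fiber. So the condition
on the roots says that $Y$ is cyclic everywhere. By the spectral
correspondence \cite{BNR}, such pairs $(M,Y)$ are those of the form
$M=\rho_*\theta\otimes\CO(1)$, with $\theta$ invertible on $\bar C$. By
duality for $\rho$, the form $q$ amounts to an isomorphism
$\theta^2\simeq\omega_{\bar C}$. This proves the bijection.

For $P=\BF_e$ we have $M=\CO(e)\oplus\CO\oplus\CO(-e)$, so
$h^0(\theta)=e$. The curve $\Gamma_\theta$ is nodal, because each fiber
has at most one double root and the discriminant has at most double
zeros.

Finally, take a fiber where $R$ has distinct roots $Y_1,Y_2,Y_3$, and
trivialize $\eps$ at these points, up to sign, by means of
$\eps^2\simeq\CO$. The two quadratic forms become
$\sum v_i^2/R'(Y_i)$ and $\sum Y_iv_i^2/R'(Y_i)$. Their common zeros are
the four points $(\pm1:\pm1:\pm1)$, which form the fiber of the Recillas
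cover.
\end{proof}

\begin{theo}\label{thm:four}
In situations (I) and (II), the fiber is as follows.
\begin{enumerate}[(a)]
\item If $\delta\ge1$, it consists of $2^{\delta-1}(2^{2g+2}-1)$ orbits
of $G$, which define $2^{2g+2}-1$ distinct covers.
\item If $\delta=0$, it consists of $2^g(2^{g+1}-1)$ orbits for even
$\ell$, and of one fewer for odd $\ell$. They define distinct covers.
\end{enumerate}
\end{theo}

\begin{proof}
On $\BF_1=S$ we have $2T+kF=4H+\ell F$. By Lemmas \ref{lem:resolvent}
and \ref{lem:theta}, the orbits in the fiber correspond to the $\theta$
with $\tilde\eps\ne0$ and $h^0(\theta)=1$.

If $\tilde\eps\ne0$, then $\Gamma_\theta$ is irreducible of genus $g$,
with $T\cdot\Gamma_\theta=m$. On $\BF_e$ with $e\ge2$, the discriminant
divisors of such curves vary in dimension at most $(n+3)-(e+2)<n$, by
(S3). Our fiber lies over a general point of a variety of dimension $n$,
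so $h^0(\theta)\le1$. We thus have to count the odd $\theta$ with
$\tilde\eps\neq0$.

If $\delta=0$, the curve $C$ has $2^g(2^{g+1}-1)$ odd theta
characteristics. The one with $\eps=0$ has $h^0=k=\ell+2$, so it must be
removed from the count exactly when $\ell$ is odd. This proves (b).

If $\delta\ge1$, each of the $2^{2g+2}-1$ nonzero $\tilde\eps$ has
$2^\delta$ lifts, which differ by the signs of the gluings at the nodes.
Changing one sign changes the parity of $\theta$ \cite{Ha82}. To recall
why, normalize that node and evaluate the global sections at its two
preimages. By Riemann-Roch and the residue theorem, the image is one of
the two lines that define the two gluings, so the two values of $h^0$
differ by one. Hence exactly $2^{\delta-1}$ lifts are odd, which proves
(a).
\end{proof}

Situation (I) gives parts (b) and (c) of Theorem A. Situation (II), with
$g=3-\delta$, gives the four exceptional degrees of Theorem B.

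\section{Numerical data}

Table \ref{tab} lists the first proper strata. The third row is the
stratum of smooth plane quintics projected from one of their points, and
the last row contains smooth quintics projected from an outside point.
The first row is Vakil's theorem.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & $\ell$ & $g$ & codimension $c$ & $\fh^\ell_{g,d}$ & degree of $\Br$\\
\hline
$4$ & $0$ & $3$ & $1$ & $120$ & $120$\\
$4$ & $1$ & $5$ & $1$ & $4095$ & $1$\\
$4$ & $1$ & $6$ & $2$ & $8127$ & $1$\\
$4$ & $2$ & $7$ & $1$ & $65535$ & $1$\\
$4$ & $2$ & $8$ & $2$ & $262143$ & $1$\\
$4$ & $2$ & $9$ & $3$ & $523776$ & $1$\\
$5$ & $0$ & $4,5,6$ & $1,2,3$ & $1$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{Plane Hurwitz numbers and degrees of the branching morphism.}
\label{tab}
\end{table}

\end{document}
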